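\documentclass{amsart}
\usepackage{amsmath, amssymb, hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}
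\newcommand{\tr}{\operatorname{tr}}

\title{Degenerate triangles and triple products of Laplace eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wyman showed that, on average, the squared triple products of Laplace eigenfunctions on a compact manifold count triangles whose sides are the three frequencies. His results hold in closed cones which avoid degenerate triangles. We remove the cones. The passage from the allowed to the forbidden regime takes place in a layer of width one, and in this layer we obtain a limit law given explicitly by Jacobi fields. It agrees with the count of triangles only if the manifold is flat. We also show that a product of functions of frequencies at most $\tau_1 \geq \tau_2$ has $L^2$ norm $O((1+R)^{-\infty}(1+\tau_2)^{(n-1)/4})$ above frequency $\tau_1+\tau_2+R$, with the best possible power of $\tau_2$. In negative curvature we obtain asymptotics on unit cubes with no smoothing.
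\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Let $M$ be a smooth closed Riemannian manifold of dimension $n \geq 2$, let $P = \sqrt{-\Delta}$, and let $e_1,e_2,\ldots$ be a real orthonormal basis with $Pe_j = \lambda_j e_j$. We would like to know how the $L^2$ mass of $e_ie_j$ is shared among the frequencies $\lambda_k$. Following Wyman \cite{W}, we record this in the measure
\[
	\mu = \sum_{i,j,k} |\langle e_ie_j,e_k\rangle|^2\, \delta_{(\lambda_i,\lambda_j,\lambda_k)}.
\]
Its Euclidean counterpart is the pushforward of $(2\pi)^{-2n}\,d\xi\,d\eta$ by $(\xi,\eta) \mapsto (|\xi|,|\eta|,|\xi+\eta|)$. By \cite[Proposition 1.6]{W}, this has density
\begin{equation}\label{def m}
	m(\tau) = (2\pi)^{-2n} \vol S^{n-1} \vol S^{n-2}\, \tau_1\tau_2\tau_3\, (2\area(\tau))^{n-3}
\end{equation}
if $\tau$ lists the sides of a nondegenerate triangle, and zero otherwise.

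There are two main theorems in \cite{W}. In a closed cone where a triangle inequality strictly fails, $\mu$ decays rapidly. In a closed cone where all three strictly hold,
\begin{equation}\label{Wyman}
	\rho*\mu(\tau) = \vol M\, m(\tau) + O(|\tau|^{2n-4})
\end{equation}
for Schwartz $\rho$ with $\int\rho = 1$ and $\supp\hat\rho \subset (-\inj M,\inj M)^3$. The first theorem shows that if $\lambda_i,\lambda_j \leq \lambda$, then $e_ie_j$ is negligible above frequency $(2+\epsilon)\lambda$. This improved the threshold $\lambda^{1+\epsilon}$ of Lu, Sogge, and Steinerberger \cite{LSS}; see also Hani \cite{Hani}. Wyman, Xi, and Zhang \cite{WXZh} recently extended both theorems to longer products, again in closed cones and with a factor $1+\epsilon$ in the threshold. How much mass lies at the interface between the two kinds of cone is a question raised in \cite{W}.

More is known about the forbidden regime for real-analytic metrics \cite{Sarnak, CP, GS}. The strongest general statement is due to Greilhuber and Speciel \cite{GS}. They bound the norm of $e_ie_j$ above frequency $\lambda_i+\lambda_j+R$ by $C(1+\lambda_i+\lambda_j)^be^{-aR}$ for some $a,b$, and they show that such a bound forces the metric to be analytic. It takes effect once $R$ exceeds a multiple of $\log(\lambda_i+\lambda_j)$. We will work with smooth metrics, all $R$, and frequencies which need not be comparable.

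\subsection{Degenerate triangles and Jacobi fields}

Write $\jb s = (1+|s|^2)^{1/2}$, and for $\tau \in [0,\infty)^3$ set
\[
	\dd(\tau) = \tau_1+\tau_2+\tau_3 - 2\max_j \tau_j, \qquad W(\tau) = \big(\jb{\tau_1}\jb{\tau_2}\jb{\tau_3}\big)^{\frac{n-1}2}.
\]
The \emph{defect} $\dd$ is positive for nondegenerate triangles and negative in the forbidden regime. By Heron's formula,
\begin{equation}\label{Heron}
	m(\tau) \asymp (\tau_1\tau_2\tau_3)^{\frac{n-1}{2}}\, \dd(\tau)^{\frac{n-3}{2}} \qquad \text{where } \dd(\tau) > 0.
\end{equation}

When the defect is bounded, the three waves travel along nearly the same geodesic, so we should expect to see how nearby geodesics spread. Let $G^t$ be the geodesic flow on $S^*M$. For $z \in S^*M$, let $Y_z$ and $J_z$ be the $(n-1)\times(n-1)$ matrix solutions of the Jacobi equation along the geodesic of $z$, written in a parallel orthonormal normal frame, with $Y_z(0) = J_z'(0) = I$ and $Y_z'(0) = J_z(0) = 0$. We set
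\[
	\E_z(t) = \lim_{\epsilon \downarrow 0}\, \det\big(\epsilon Y_z(t) + iJ_z(t)\big)^{-1/2},
\]
where the root is continuous in $t$ and positive at $t=0$. The limit exists as a distribution in $t$, uniformly in $z$ (Lemma \ref{Jacobi lemma}). With $dz$ the Liouville measure of mass $\vol M \vol S^{n-1}$, our limit law $\nu$ is given by
\begin{equation}\label{def nu}
	\hat\nu(t) = \int e^{-its}\,d\nu(s) = c_n \int_{S^*M} \E_z(t)\,dz, \qquad c_n = (2\pi)^{-\frac{3n+1}2}.
\end{equation}

\begin{example}
If $M$ is flat, then $\E_z(t) = (it+0)^{-(n-1)/2}$ and $\nu$ is
\[
	\nu_0 = (2\pi)^{-2n}\vol M \vol S^{n-1}\vol S^{n-2}\,(2s)_+^{\frac{n-3}{2}}\,ds.
\]
This is the limit of $\vol M\, m/W$ at $(\tau_1,\tau_2,\tau_1+\tau_2-s)$ as $\tau_1,\tau_2\to\infty$. On the round sphere, $J_z = (\sin t)I$ and $\nu$ is carried by the points $\frac{n-1}2 + 2l$, $l = 0,1,\ldots$. In curvature $-1$, $J_z = (\sinh t) I$ and $\nu$ has density proportional to
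\[
	e^{\pi s/2}\, \big|\Gamma\big(\tfrac{n-1}{4} + \tfrac{is}{2}\big)\big|^2,
\]
which is of size $|s|^{(n-3)/2}e^{-\pi|s|}$ as $s \to -\infty$. For $n=2$, such gamma factors are familiar from the work of Bernstein and Reznikov \cite{BR}.
\end{example}

\subsection{Statement of results}

We say $f$ has \emph{spectrum in} $I$ if $f = \mathbf 1_I(P)f$. Unlabeled norms are $L^2$ norms. Our first theorem treats the forbidden regime, for any number of factors.

\begin{theorem}\label{thm forbidden}
Let $\tau_1 \geq \cdots \geq \tau_\ell \geq 0$ and let $f_j$ have spectrum in $[0,\tau_j]$. For all $R \geq 0$ and $N \geq 0$,
\[
	\big\| \mathbf 1_{[\tau_1+\cdots+\tau_\ell+R,\infty)}(P)(f_1\cdots f_\ell) \big\| \leq C_{M,\ell,N}\, \jb R^{-N} \prod_{j=2}^\ell \jb{\tau_j}^{\frac{n-1}{4}} \prod_{j=1}^\ell \|f_j\|.
\]
\end{theorem}

Note that the largest frequency does not appear on the right. Taking $R = \lambda^\epsilon$ lowers the threshold $(2+\epsilon)\lambda$ to $2\lambda + \lambda^\epsilon$, and improves \cite[Theorem 1.2]{WXZh} in the same way. By \cite{GS}, the factor $\jb R^{-N}$ cannot be made exponential for smooth metrics.

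Our second theorem extends \eqref{Wyman} to the whole octant. Fix an arbitrarily large $N$ and set
\[
	w_q(\tau) = \begin{cases} W(\tau)\jb{\dd(\tau)}^{\frac{n-3}{2}-2q} & \text{if } \dd(\tau) \geq 0,\\ W(\tau)\jb{\dd(\tau)}^{-N} & \text{if } \dd(\tau) < 0.\end{cases}
\]
By \eqref{Heron}, $w_0 \asymp m$ where $\dd \geq 1$.

\begin{theorem}\label{thm uniform}
Let $\rho$ be Schwartz with $\supp\hat\rho \subset (-\inj M,\inj M)^3$. Uniformly for $\tau \in [0,\infty)^3$,
\[
	\rho*\mu(\tau) = \vol M\, (\rho*m)(\tau) + O(w_1(\tau)) \qquad\text{and}\qquad \mu(\tau+[0,1]^3) = O(w_0(\tau)).
\]
\end{theorem}

So the count of triangles is correct, with relative error $O(\dd^{-2})$, whenever $\dd \to \infty$. In the cones of \cite{W} the remainder is $O(|\tau|^{2n-5})$. When $\dd$ is bounded the remainder is as large as the main term, and our third theorem takes over.

\begin{theorem}\label{thm edge}
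Formula \eqref{def nu} defines a positive tempered measure $\nu$ on $\R$. Let $\psi$ be bounded and continuous, and vanish for large positive arguments. If $L \to \infty$ and $\min(\tau_1,\tau_2)/L \to \infty$, then
\[
	\frac{1}{L^2\, (\tau_1\tau_2(\tau_1+\tau_2))^{\frac{n-1}2}} \sum_{\substack{\lambda_i \in [\tau_1,\tau_1+L] \\ \lambda_j \in [\tau_2,\tau_2+L]}} \sum_k |\langle e_ie_j,e_k\rangle|^2\, \psi(\lambda_i+\lambda_j-\lambda_k) \longrightarrow \int \psi\,d\nu.
\]
If the periodic points of $G^t$ have measure zero, the same holds for fixed $L>0$ as $\tau_1,\tau_2\to\infty$.
\end{theorem}

The first limit holds on every manifold, with sharp cutoffs and no restriction on $\hat\psi$. It gives the amount of mass at and beyond the interface.

\begin{corollary}\label{cor mass}
If $R \in \R$ and $\nu(\{-R\}) = 0$, then as $\lambda\to\infty$,
\[
	\lambda^{-\frac{3n+1}{2}} \sum_{\lambda_i,\lambda_j \leq \lambda}\ \sum_{\lambda_k > \lambda_i+\lambda_j+R} |\langle e_ie_j,e_k\rangle|^2 \longrightarrow \nu\big((-\infty,-R)\big) \int_0^1\!\!\int_0^1 (ab(a+b))^{\frac{n-1}{2}}\,da\,db.
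\]
\end{corollary}

\begin{proof}
Tile $[0,\lambda]^2$ by squares of side about $\lambda^{1/2}$. Theorem \ref{thm edge}, with continuous majorants and minorants of the indicator function, applies uniformly to the squares in $[\epsilon\lambda,\lambda]^2$ and gives a Riemann sum. The other squares contribute $O(\epsilon)$ by Theorem \ref{thm uniform}.
\end{proof}

It remains to remove the smoothing where the defect is large. This is impossible on the sphere, whose spectrum has gaps. The flat two-torus is a less obvious obstruction.

\begin{example}\label{torus}
On $\R^2/2\pi\Z^2$, $\mu$ is carried by the points $(|a|,|b|,|a+b|)$ with $a,b\in\Z^2$. Suppose such a point equals $(\lambda,\lambda,\sqrt2\lambda)+\sigma$ with $\sigma$ bounded. Then $b = a^\perp + p$, where $a^\perp$ is a right-angle rotation of $a$ and $p \in \Z^2$ is bounded. Expanding $|b|$ and $|a+b|$ gives
\[
	(\sigma_2-\sigma_1)^2 + (\sqrt2\sigma_3-\sigma_1-\sigma_2)^2 = |p|^2 + O(\lambda^{-1}).
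\]
Since $|p|^2$ is an integer, there is a cube $B$ with $\mu((\lambda,\lambda,\sqrt2\lambda)+B) = 0$ for all large $\lambda$.
\end{example}

\begin{theorem}\label{thm interior}
Suppose $M$ has nonpositive sectional curvature, and negative curvature if $n=2$. For every cube $B \subset \R^3$,
\[
	\mu(\tau+B) = (\vol M \vol B + o(1))\, m(\tau) \qquad \text{as } \dd(\tau) \to \infty.
\]
\end{theorem}

Periodic points have measure zero on these manifolds. So Theorems \ref{thm uniform}, \ref{thm edge}, and \ref{thm interior} together describe $\mu$ at unit scale whenever all three frequencies are large. We do not characterize the manifolds for which Theorem \ref{thm interior} holds. Our last result concerns sharpness.

\begin{proposition}\label{prop sharp} The following hold.
\begin{enumerate}
\item $\nu = \nu_0$ if and only if $M$ is flat. If $M$ is not flat, then for some $\rho$ the remainder in Theorem \ref{thm uniform} is not $o(W)$ along $\tau = (\lambda,\lambda,2\lambda)$.
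\item If $M$ has negative curvature, $\nu$ has a nonzero real-analytic density. In particular, the limit in Corollary \ref{cor mass} is positive for every $R$.
\item If $M$ has negative curvature and $\ell=2$, there is no $R$ for which the factor $\jb{\tau_2}^{(n-1)/4}$ in Theorem \ref{thm forbidden} can be replaced by $o(\tau_2^{(n-1)/4})$ as $\tau_2\to\infty$.
\end{enumerate}
\end{proposition}

Several ideas in the proofs are borrowed. Our phase functions are variants of H\"ormander's \cite{H68}, and we linearize them in angle as Seeger, Sogge, and Stein do \cite{SSS}. Cutting away a small set of returning trajectories goes back to Duistermaat and Guillemin \cite{DG} and Ivrii \cite{Ivrii}. Here these trajectories are the geodesic triples of \cite{W} and bi-angles like those of \cite{WXZ}. Zelditch \cite{Z} studied an analogous edge case for restrictions of eigenfunctions to totally geodesic submanifolds.

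\section{Plane Waves and the Proof of Theorem \ref{thm forbidden}}

The idea is to write every factor as a superposition of waves from one and the same family. The estimate then reduces to a Euclidean one.

\begin{definition}
Let $U \subset M$ be open and $\Omega\subset\R^n\setminus0$ an open cone. A \emph{plane-wave phase} is a smooth real function $\phi(x,\xi)$ on $U\times\Omega$, homogeneous of degree one in $\xi$, such that $|d_x\phi| = |\xi|$, $\det\phi_{x\xi} \neq 0$, and the maps $\xi\mapsto d_x\phi$ and $x \mapsto\phi_\xi$ are injective.
\end{definition}

For example, fix $y_0\in M$ and $0<r<\inj M$, identify $T_{y_0}M$ with $\R^n$, and set
\begin{equation}\label{basic phase}
	\phi(x,\xi) = |\xi|\big(\dist(x,q(\omega)) - r\big), \qquad \omega = \xi/|\xi|, \quad q(\omega) = \exp_{y_0}(-r\omega).
\end{equation}
Since $d_x\phi(y_0,\xi) = \xi$, this is a plane-wave phase with $\Omega = \R^n\setminus0$ and $U$ a small ball about $y_0$.

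\begin{lemma}\label{nonstationary}
Let $\phi$ be a plane-wave phase, let $a$ be supported in a fixed compact subset of $U$, and let $\xi_0,\ldots,\xi_\ell$ have directions $\omega_j$ in a fixed compact subset of $\Omega$. With sums over $1\leq j\leq\ell$, set
\begin{gather*}
	\Phi(x) = \sum\phi(x,\xi_j) - \phi(x,\xi_0), \qquad V = \sum\xi_j - \xi_0, \\
	\Lambda = \sum|\xi_j| - |\xi_0|, \qquad E = \sum(|\xi_j| - \xi_j\cdot\omega_0) = \Lambda - V\cdot\omega_0.
\end{gather*}
Then for every $N$,
\[
	\Big|\int e^{i\Phi}a\,dx\Big| \leq C_N\|a\|_{C^{3N}} \jb{\Lambda_+}^{5N}\big(\jb V\jb E\jb{\Lambda_-}\big)^{-N}.
\]
\end{lemma}

\begin{proof}
Note that $E = \frac12\sum|\xi_j||\omega_j-\omega_0|^2$. By Euler's identity, $\phi(x,\omega) - \omega\cdot\phi_\xi(x,\omega_0)$ vanishes to second order at $\omega=\omega_0$. Hence
\begin{equation}\label{linearize}
	\Phi(x) = V\cdot\phi_\xi(x,\omega_0) + O(E),
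\end{equation}
and the same holds for all derivatives in $x$. The unit covectors $d_x\phi(x,\omega)$ depend on $\omega$ in a bi-Lipschitz way, so
\[
	\langle d\Phi, d_x\phi(x,\omega_0)\rangle \leq \Lambda - cE
\]
with $c>0$. Thus $E \lesssim \Lambda_+ + |d\Phi|$. Since $\phi_{x\xi}$ is invertible, \eqref{linearize} now gives $|V| \lesssim \Lambda_+ + |d\Phi|$.

If $|V| \geq C\jb{\Lambda_+}$ with $C$ large, it follows that $|d\Phi| \gtrsim |V|$. Also $E \leq \Lambda_+ + |V|$, so all derivatives of $\Phi$ are $O(|V|)$. Integration by parts then bounds the integral by $C\|a\|_{C^{3N}}\jb{\Lambda_+}^{3N}\jb V^{-3N}$. This bound is trivial for the remaining $V$. The lemma follows since $E + \Lambda_- \leq \Lambda_+ + |V|$.
\end{proof}

\begin{lemma}\label{superposition}
Let $\phi$ be as in \eqref{basic phase}. On a fixed small neighborhood of $y_0$, every $f$ with spectrum in $[\tau,\tau+1]$ can be written as
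\[
	f(x) = \int_{\R^n} e^{i\phi(x,\xi)}F(\xi)\,d\xi + r(x),
\]
where $\|\jb{|\xi|-\tau}^NF\| \leq C_N\|f\|$ and $\|r\|_{C^N} \leq C_N\jb\tau^{-N}\|f\|$ for all $N$.
\end{lemma}

\begin{proof}
Let $TF$ denote the integral. If $U$ is small, $TT^*$ is an elliptic pseudodifferential operator of order zero on $U$. Choose $Q \in \Psi^0$, with kernel compactly supported in $U\times U$, so that $I - TT^*Q$ is smoothing near $y_0$. We set $F = T^*Qf$, and the bound on $r$ follows.

Consider the class of operators $Af(\xi) = \langle f, e^{i\phi(\cdot,\xi)}a(\cdot,\xi) + a'(\cdot,\xi)\rangle$. Here $a \in S^0$ has compact $x$-support in $U$, and $a'$ decays rapidly in $\xi$ along with its $x$-derivatives. These operators are bounded $L^2(M) \to L^2(\R^n)$ by \cite[Theorem 25.3.1]{HIV}. The standard expansion of a pseudodifferential operator applied to $e^{i\phi}a$ shows that $T^*Q$ is in the class. Because $|d_x\phi| = |\xi|$, it also shows that the class is preserved by $A \mapsto |\xi|A - AP$. By induction,
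\[
	(|\xi|-\tau)^N\, T^*Q = \sum_{l=0}^N \binom Nl A_l\,(P-\tau)^{N-l}
\]
with $A_l$ in the class and independent of $\tau$. This gives the bound on $F$.
\end{proof}

\begin{proposition}\label{clusters}
Let $f_j$ have norm one and spectrum in $[\tau_j,\tau_j+1]$, where $\tau_j\geq0$ for $0 \leq j \leq\ell$. Set $R = \tau_0 - \tau_1-\cdots-\tau_\ell$. For all large $N$,
\[
	\Big|\int_M f_1\cdots f_\ell\,\overline{f_0}\,dx\Big| \leq C_N \jb{R_+}^{-N}\jb{R_-}^{5N} \prod_{j=2}^\ell\jb{\tau_j}^{\frac{n-1}4}.
\]
\end{proposition}

\begin{proof}
We localize by a partition of unity, apply Lemma \ref{superposition} to each factor, and expand. Consider first the term with no remainder $r_j$. With $\sigma_j = |\xi_j|-\tau_j$, we have $\Lambda = -R + O(|\sigma|)$. By Lemma \ref{nonstationary}, this term is at most a constant times
\[
	\jb{R_+}^{-N}\jb{R_-}^{5N}\int K\prod_{j=0}^\ell H_j(\xi_j)\,d\xi_0\cdots d\xi_\ell, \qquad K = (\jb V\jb E\jb\sigma)^{-N},
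\]
where $H_j = \jb{\sigma_j}^{7N}|F_j|$ is bounded in $L^2$. By Cauchy--Schwarz, the square of the integral is at most
\[
	\int K H_1^2\cdots H_\ell^2 \cdot \int K H_0^2.
\]
The first factor is $O(1)$, since $\int\jb V^{-N}d\xi_0 \lesssim 1$. In the second we use $\jb V^{-N}$ to integrate in $\xi_1$. Each of $\xi_2,\ldots,\xi_\ell$ then contributes
\[
	\int \big(\jb{|\xi| - \xi\cdot\omega_0}\jb{|\xi|-\tau_j}\big)^{-N/\ell}\,d\xi \lesssim \jb{\tau_j}^{\frac{n-1}2},
\]
since the first weight confines $\xi$ to a cap of angular radius $|\xi|^{-1/2}$. This is the desired bound.

In a term containing some of $r_1,\ldots,r_\ell$ but not $r_0$, we absorb these remainders into the amplitude. The same argument then applies with fewer factors and a larger $R$. A term containing $r_0$ is $O(\jb{\tau_0}^{-\infty}\prod_{j\geq1}\jb{\tau_j}^{n/2})$. This suffices because $R_+ \leq\tau_0$ and $\tau_j \leq\tau_0+R_-$.
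\end{proof}

\begin{proof}[Proof of Theorem \ref{thm forbidden}]
We pair the product with a function $f_0$ whose spectrum lies above $\tau_1+\cdots+\tau_\ell+R$. Split $f_0$ into unit spectral windows numbered $a_0 = 0,1,\ldots$ upward from this threshold. Split each other $f_j$ into unit windows numbered $a_j = 0,1,\ldots$ downward from $\tau_j$. Proposition \ref{clusters} gives a factor $\jb{R+a_0+\cdots+a_\ell}^{-N}$ for each choice of windows. We sum, with $N$ as large as needed.
\end{proof}

\section{Proof of Theorem \ref{thm uniform}}

We will often use that the weights are temperate, meaning $w_q(\tau+\sigma) \lesssim \jb\sigma^Cw_q(\tau)$. For an even function $g$ on $\R$, set
\[
	k[g](v) = (2\pi)^{-n}\int_{\R^n} e^{iv\cdot\xi}g(|\xi|)\,d\xi, \qquad D = -\frac1{2s}\partial_s, \qquad \mathcal L = -\partial_s^2 - \frac{n-1}s\partial_s.
\]
Then $|v|^2k[g] = k[\mathcal Lg]$ and, by the definition of $m$,
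\begin{equation}\label{Plancherel}
	\int_{\R^n}k[g_1]k[g_2]k[g_3]\,dv = \int (g_1\otimes g_2\otimes g_3)\,m\,ds.
\end{equation}
We write $g \in \mathcal S_\tau$ if $g$ is smooth and even, and each of its derivatives is $O(\jb{s-\tau}^{-\infty})$ for $s \geq 0$, uniformly in $\tau$. This class is preserved by $D$ and $\mathcal L$. If $U \in C_c^\infty(\R^n)$ is radial, then $Uk[g] = k[\tilde g]$ with $\tilde g\in\mathcal S_\tau$, since $\tilde g(|\cdot|)$ is the convolution of $g(|\cdot|)$ with a Schwartz function.

\begin{lemma}\label{model lemma}
Let $g = g_1\otimes g_2\otimes g_3$ with $g_i\in\mathcal S_{\tau_i}$. Let $A$ be a product of $q$ operators, each equal to $D$ or $\mathcal L$ acting in one of the variables. Then $\int (Ag)\,m\,ds = O(w_q(\tau))$.
\end{lemma}

\begin{proof}
Since $\frac{n-3}2>-1$, \eqref{Heron} shows that $m$ has mass $O(w_0(s))$ on the unit cube at $s$. This proves the lemma if $\dd(\tau)\leq1$. Otherwise, we cut off $g$ smoothly to the region $|s-\tau| \leq \dd(\tau)/10$, at a cost of $O(W\dd^{-\infty})$. By Heron's formula, $m$ is a product of powers of linear forms, and each form is $\gtrsim\dd(\tau)$ on this region. So the transpose of $A$ applied to $m$ is $O(m(\tau)\dd(\tau)^{-2q})$ there, and we integrate by parts.
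\end{proof}

Next we recall the Hadamard parametrix \cite[\S17.4--17.5]{HIII}. Let $0<T<\inj M$ and $\supp\hat\chi\subset[-T,T]$, and set $f(s) = \chi(\tau-s)+\chi(\tau+s)$. Integrating the parametrix for $\cos tP$ against $\pi^{-1}\hat\chi(t)e^{it\tau}$ shows that for each $K$ there is a $J$ with
\begin{equation}\label{Hadamard}
	f(P)(x,\exp_xv) = \sum_{j<J}u_j(x,v)\,k[D^jf](v) + r(x,v), \qquad \|r\|_{C^K}\lesssim\jb\tau^{-K}.
\end{equation}
The $u_j$ are smooth, $u_0(x,0)=1$, and every term is supported in $|v|\leq T$. The kernel vanishes where $\dist(x,y)>T$. We write $\Theta(x,v)\,dv$ for the volume density in normal coordinates.

\begin{proposition}\label{expansion}
Let $f = f_1\otimes f_2\otimes f_3$ with $f_i(s) = \chi_i(\tau_i-s)+\chi_i(\tau_i+s)$ and $\supp\hat\chi_i\subset[-T,T]$. There are constants $c_{\mathbf j,l}$, with $c_{0,0} = \vol M$, such that for every $q\geq0$,
\[
	\int f\,d\mu = \sum_{|\mathbf j|+l<q}c_{\mathbf j,l}\int \big(D^{j_1}f_1\otimes D^{j_2}f_2\otimes\mathcal L^lD^{j_3}f_3\big)\,m\,ds + O(w_q(\tau)).
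\]
The implicit constant depends on finitely many Schwartz seminorms of the $\chi_i$.
\end{proposition}

\begin{proof}
By \eqref{Plancherel}, it does not matter in which variable $\mathcal L^l$ acts. So we may assume $\tau_1\leq\tau_2\leq\tau_3$. If $\tau_2\leq\tau_3/4$, every term is $O(\jb{\tau_3}^{-\infty})$ by Proposition \ref{clusters}, Weyl's law, and Lemma \ref{model lemma}. Suppose then that $\tau_2 > \tau_3/4$. We have
\[
	\int f\,d\mu = \iint_{M\times M}f_1(P)(x,y)\,f_2(P)(x,y)\,f_3(P)(x,y)\,dx\,dy.
\]
Insert \eqref{Hadamard} with $K$ large. The remainders in the second and third factors contribute $O(\jb{\tau_3}^{C-K})$. The remainder in the first factor gives terms $\iint a(x,v)k[g_2]k[g_3]\,dv\,dx$, where $g_i\in\mathcal S_{\tau_i}$ and $\|a\|_{C^K}\lesssim\jb{\tau_1}^{-K}$. These are bounded by
\[
	\jb{\tau_1}^{-K}\iint\jb{\xi+\eta}^{-K}\big|g_2(|\xi|)g_3(|\eta|)\big|\,d\xi\,d\eta \lesssim \jb{\tau_1}^{-K}\jb{\tau_3-\tau_2}^{n+1-K}\jb{\tau_3}^{n-1}.
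\]
Since $|\dd|\leq\tau_1+(\tau_3-\tau_2)$, this is $O(w_q)$.

We are left with the sum over $\mathbf j$ of $\int U_{\mathbf j}\prod_ik[D^{j_i}f_i]\,dv$. Here $U_{\mathbf j}$ is the integral over $x$ of the spherical mean of $\Theta u_{j_1}u_{j_2}u_{j_3}$. It is smooth and radial, so on $|v|\leq T$,
\[
	U_{\mathbf j} = \sum_{l<q}c_{\mathbf j,l}|v|^{2l} + |v|^{2q}\tilde U_{\mathbf j}
\]
with $\tilde U_{\mathbf j}\in C_c^\infty$ radial. We absorb $\tilde U_{\mathbf j}$ into the third factor, turn each $|v|^2$ into $\mathcal L$, and apply \eqref{Plancherel}. By Lemma \ref{model lemma}, the Taylor remainders and the terms with $|\mathbf j|+l\geq q$ are $O(w_q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm uniform}]
Take $q=0$ and $\chi_i\geq0$ with $\chi_i\geq1$ on $[-1,1]$. This gives the bound on unit cubes.

Now take $q=1$ and expand $f$ into eight terms. Consider one containing a reflected factor $\chi_i(\tau_i+s_i)$, which is $O((\jb{\tau_i}\jb{s_i})^{-\infty})$. Let $\tau'$ be $\tau$ with the reflected coordinates set to zero. By the bounds on cubes, the term has integral $O(\jb{\tau-\tau'}^{-\infty}w_0(\tau'))$ against either $\mu$ or $m$. Since $\dd(\tau')\leq0$, we have $w_0(\tau') = w_1(\tau')$, so this is $O(w_1(\tau))$. The theorem follows for $\rho = \chi_1\otimes\chi_2\otimes\chi_3$.

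For general $\rho$, expand $\hat\rho$ in a Fourier series on $(-\inj M,\inj M)^3$ and multiply by a product cutoff equal to one on $\supp\hat\rho$. This writes $\rho$ as a sum of tensor products with rapidly decaying coefficients and polynomially growing seminorms.
\end{proof}

\section{Setup for Theorems \ref{thm edge} and \ref{thm interior}}

We now fix a sequence of points $\tau$ with $\tau_1\leq\tau_2\leq\tau_3$ and $\tau_1\to\infty$, and a normalization $w$, of one of two kinds.
\begin{itemize}
\item The \emph{edge case}: $\tau_3 = \tau_1+\tau_2$ and $w = W(\tau)$.
\item The \emph{interior case}: $\dd(\tau)\to\infty$ and $w = m(\tau)$.
\end{itemize}
In both cases $\tau_2\asymp\tau_3$ and $w \asymp w_0\gtrsim\tau_3^{n-1}$. By Theorem \ref{thm uniform}, the measures $w^{-1}\mu(\tau+\cdot)$ are uniformly tempered. We pass to a subsequence along which they converge to a measure $\mu_\infty$. Our task is to identify
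\[
	\UU(t) = \hat\mu_\infty(t_1,t_2,-t_3).
\]

Choose vectors with $\xi_1+\xi_2=\xi_3$ and $|\xi_j| = \tau_j$. We may assume the angles between them converge. Let $\CC\subset(S^*M)^3$ be the set of triples of unit covectors over a common point which have the limiting angles. It carries the measure $\kappa$ given by volume on $M$ times the rotation-invariant probability on the fibers. Let $\theta\in[0,\pi/2]$ be the limiting angle between $\xi_1$ and $\xi_3$. If $\theta=0$, as in the edge case, then $\CC$ is the diagonal. If $\theta>0$, then a point $(z_1,z_2,z_3)\in\CC$ is determined by $z_1$ and $z_3$. For $t\in\R^3$, we let $G^t$ act on triples factor by factor.

Let $\delta$ be the delta distribution on the diagonal of $M^3$. Write $\bar A$ for the operator whose kernel is conjugate to that of $A$. Then
\begin{equation}\label{kernel form}
	\langle(A_1\otimes A_2\otimes\bar A_3)\delta,\delta\rangle = \iint A_1(x,y)A_2(x,y)\overline{A_3(x,y)}\,dx\,dy.
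\end{equation}
Given $h_j\in C_c^\infty(\R)$, we set $h = h_1\otimes h_2\otimes\bar h_3$ and
\[
	K_j = \hat h_j(P-\tau_j) = \int h_j(t)e^{it(\tau_j-P)}\,dt, \qquad \bK = K_1\otimes K_2\otimes\bar K_3.
\]
Expanding in eigenfunctions shows $w^{-1}\langle\bK\delta,\delta\rangle\to\UU(h)$. Sums of such $h$ are dense among test functions, so these limits determine $\UU$.

By a \emph{cutoff} we mean a finite sum $\bB$ of operators $B_1\otimes B_2\otimes\bar B_3$ with $B_j\in\Psi^0_{\mathrm{cl}}(M)$. Its symbol $b$ is the corresponding sum of the functions $b_1\otimes b_2\otimes\bar b_3$ on $(S^*M)^3$. We abbreviate $b(z,z,z)$ to $b(z)$.

By Weyl's law, $B_j'K_jB_j$ has Hilbert--Schmidt norm $O(\tau_j^{(n-1)/2})$. So if we insert such operators in \eqref{kernel form}, changing the $j$th kernel by $O(\tau_j^{-N})$ with $N$ large changes the result by $o(w)$. For $j=1$, the change is $O(\tau_1^{-N}\tau_3^{n-1})$. We discard such errors without comment. In particular, we may alter $B_j'e^{-itP}B_j$ by a kernel which is smooth in $(t,x,y)$.

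The next proposition contains all of the symbol computations. We defer its proof to Section \ref{SYMBOLS}.

\begin{proposition}\label{local prop}
There is an $\epsilon_0>0$ for which the following hold.
\begin{enumerate}
\item In the edge case, if each $h_j$ is supported in $(-\epsilon_0,\epsilon_0)$, then for all cutoffs $\bB$ and $\bB'$,
\begin{equation}\label{edge formula}
	w^{-1}\langle\bB'\bK\bB\delta,\delta\rangle \to (2\pi)^2c_n\int_{S^*M}\int h(t,t,t)\,b'(G^tz)\,b(z)\,\E_z(t)\,dt\,dz.
\end{equation}
\item In the interior case, the same limit is $(2\pi)^3h(0)\int_\CC b'b\,d\kappa$.
\item Each $(t_0,z_0)\in\R\times S^*M$ has a neighborhood $I_0\times Z$ with the following property. Let $\supp h_j\subset I_0$, let $\bB'$ be the identity, and let the $B_j$ be essentially supported in $Z$. In the edge case, \eqref{edge formula} holds. In the interior case, the limit is zero if $t_0\neq0$ and $M$ has no conjugate points.
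\end{enumerate}
Parts (1) and (2) need only finitely many derivatives of the $h_j$.
\end{proposition}

Fix $K$ large and $0\neq\beta\in C_c^\infty$ with very small support, and define $\eta$ by $\hat\eta = |\hat\beta|^2*\jb\cdot^{-K}$. Then $\hat\eta\asymp\jb\cdot^{-K}$, and $\eta*\eta$ is of class $C^{K-2}$ with support in $(-\epsilon_0,\epsilon_0)$. Let $\bN$ be the tensor product of the three operators $\hat\eta(P-\tau_j)$. By Proposition \ref{local prop}, the limit
\[
	\|\bB\|_*^2 = \lim w^{-1}\|\bN\bB\delta\|^2 = \lim w^{-1}\langle\bB^*\bN^2\bB\delta,\delta\rangle
\]
exists, and it is zero if $b=0$ on $\CC$. For any $h_j\in C_c^\infty$, the operator $\bN^{-1}\bK\bN^{-1}$ is bounded uniformly in $\tau$. So by Cauchy--Schwarz,
\begin{equation}\label{CS}
	\limsup w^{-1}|\langle\bB'\bK\bB\delta,\delta\rangle| \leq C_h\,\|(\bB')^*\|_*\,\|\bB\|_*.
\end{equation}

\begin{lemma}\label{no returns}
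Let $\mathcal B$ be the set of $\mathbf z\in\CC$ with $G^t\mathbf z\in\CC$ for some $t\in\supp h$. If $\kappa(\mathcal B)=0$, then $\UU(h)=0$.
\end{lemma}

\begin{proof}
The set $\mathcal B$ is compact. We first find a cutoff $\bB$, with $\|\bB\|_*$ as small as we like, such that $I-\bB$ is a sum of tensor products whose essential supports avoid $\mathcal B$.

In the interior case, take a fine pseudodifferential partition of unity with nonnegative symbols in each factor. Let $\bB$ be the sum of the tensor products whose essential supports meet $\mathcal B$. Then $\|\bB\|_*^2$ is a constant times $\int_\CC b^2\,d\kappa$, which is small.

In the edge case, $\mathcal B$ is a flow-invariant null subset of $S^*M$. Take a function with values in $[0,1]$ which equals one near $\mathcal B$ and is supported in a small neighborhood of it. Average it along the flow against a fixed bump function. The result $b_3$ equals one near $\mathcal B$ and has support of small measure, and its derivatives along the flow are bounded independently of the neighborhood. Choose $B_3$ with this symbol, microlocally the identity near $\mathcal B$, and set $\bB = I\otimes I\otimes\bar B_3$. The $\E_z$ have uniformly finite order, so \eqref{edge formula} bounds $\|\bB\|_*^2$ by a constant times the measure of $\supp b_3$.

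By \eqref{CS}, it remains to show $\langle\bK\bB\delta,\delta\rangle = o(w)$ when $\bB$ is a tensor product whose essential support $\mathcal Z$ avoids $\mathcal B$. For $\mathbf z\in\mathcal Z$ and $t\in\supp h$, either $\mathbf z\notin\CC$ or $G^t\mathbf z\notin\CC$. After splitting the $B_j$ and $h_j$ by fine partitions of unity, we may assume that either $\mathcal Z$ or $G^{\supp h}\mathcal Z$ is disjoint from $\CC$. In the first case, $\|\bB\|_*=0$. In the second, choose a tensor product $\bB'$ which is microlocally the identity near the product set $G^{\supp h}\mathcal Z$ and has $b'=0$ on $\CC$. By Egorov's theorem we may replace $\bK\bB$ with $\bB'\bK\bB$. In either case \eqref{CS} finishes the proof.
\end{proof}

\begin{lemma}\label{diagonal lemma}
In the edge case, near each point $(t_0,t_0,t_0)$ we have
\begin{equation}\label{U edge}
	\UU(h) = (2\pi)^2\int h(t,t,t)\,\hat\nu(t)\,dt.
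\end{equation}
In the interior case, $\UU$ vanishes near this point if $\theta=0$, $t_0\neq0$, and $M$ has no conjugate points.
\end{lemma}

\begin{proof}
Cover $S^*M$ by finitely many of the sets $Z$ in Proposition \ref{local prop}(3). Choose $B_\alpha$ and $\tilde B_\alpha$ essentially supported in them, with $\sum b_\alpha=1$ and $\tilde b_\alpha=1$ on $\supp b_\alpha$. The symbol of $\bB = \sum\tilde B_\alpha\otimes\tilde B_\alpha\otimes\bar B_\alpha$ equals one on the diagonal, so $\|I-\bB\|_*=0$. By \eqref{CS} we may insert $\bB$, and then Proposition \ref{local prop}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm edge}]
We are in the edge case. If $t$ is off the diagonal and $G^t(z,z,z)\in\CC$, then $z$ is periodic with some period $|t_i-t_j|>0$. By Lemmas \ref{no returns} and \ref{diagonal lemma}, \eqref{U edge} therefore holds in the tube where all $|t_i-t_j|<\inj M$. It holds on all of $\R^3$ if the periodic points have measure zero.

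Let $\chi\geq0$ be Schwartz, with $\int\chi=1$ and $\hat\chi$ supported in $(-\frac12\inj M,\frac12\inj M)$. If $\hat\psi\in C_c^\infty$, then \eqref{U edge} in the tube gives
\begin{equation}\label{marginal}
	\int\chi(\sigma_1)\chi(\sigma_2)\psi(\sigma_1+\sigma_2-\sigma_3)\,d\mu_\infty(\sigma) = \int\check\psi(t)\,\hat\nu(t)\,dt,
\end{equation}
where $\check\psi$ is the inverse Fourier transform. The left side is the integral of $\psi$ against a positive tempered measure. So $\hat\nu$ is the Fourier transform of such a measure $\nu$, and the limit does not depend on the subsequence. In other words,
\[
	W(\tau)^{-1}\sum_{i,j,k}\chi(\lambda_i-\tau_1)\chi(\lambda_j-\tau_2)\psi(\lambda_i+\lambda_j-\lambda_k)\,|\langle e_ie_j,e_k\rangle|^2 \to \int\psi\,d\nu
\]
as $\tau_1,\tau_2\to\infty$. This holds for $\psi\in C_c(\R)$. The rapid decay of $w_0$ for negative defect extends it to the $\psi$ in the theorem.

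We now average over $(\tau_1,\tau_2)$ in a square of side $L$, on which $W$ is asymptotically constant. The averaged weight differs from the indicator function of the square by a function decaying rapidly with the distance to its boundary. By Theorem \ref{thm uniform}, the resulting error is $O(1/L)$. This proves the first limit.

If the periodic points have measure zero, \eqref{U edge} says that $\mu_\infty = d\sigma_1\,d\sigma_2\,d\nu(s)$ in the coordinates $\sigma_1$, $\sigma_2$, and $s=\sigma_1+\sigma_2-\sigma_3$. The limit for fixed $L$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm interior}]
We are in the interior case. It suffices to show $\UU = (2\pi)^3\vol M\,\delta_0$, for then $\mu_\infty$ is $\vol M$ times Lebesgue measure. Near the origin this is Proposition \ref{local prop}(2), so we must show $\UU=0$ elsewhere. There are no conjugate points, so each point of $M$ has only countably many geodesic loops, and the periodic points have measure zero. If $\theta=0$, we are done by Lemmas \ref{no returns} and \ref{diagonal lemma}.

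Let $\theta>0$. By Lemma \ref{no returns}, we need to show that the set of $\mathbf z\in\CC$ with $G^t\mathbf z\in\CC$ for some $t\neq0$ is null. If $t_1=t_3=0$, then $z_2$ is periodic, which is a null condition. The argument below is symmetric in $z_1$ and $z_3$, so we assume $t_1\neq0$.

Parametrize $\CC$ by orthonormal frames $(v_1,\ldots,v_n)$, with $z_3=v_1$ and $z_1 = v_1\cos\theta+v_2\sin\theta$. We use a measure-preserving flow on frames which leaves the geodesic $\gamma_3$ of $z_3$ in place. If $n\geq3$, we rotate in the $(v_2,v_3)$-plane. If $n=2$, we parallel transport along $\gamma_3$. Along an orbit, let $\gamma_1^s$ be the geodesic of $z_1$. A return gives a solution $(s,t_1,r)$ of
\[
	\gamma_1^s(t_1) = \gamma_3(r), \qquad \langle\dot\gamma_1^s(t_1),\dot\gamma_3(r)\rangle = \cos\theta, \qquad t_1\neq0.
\]
We claim these solutions are isolated. They are then countable, and Fubini's theorem finishes the proof.

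Let $X = \partial_s\gamma_1^s$, a Jacobi field with $X'\perp\dot\gamma_1$. At a solution which is not isolated, there is a nonzero $(s',t',r')$ with
\[
	s'X + t'\dot\gamma_1 = r'\dot\gamma_3, \qquad s'\langle X',\dot\gamma_3\rangle=0.
\]
Since $\dot\gamma_1$ and $\dot\gamma_3$ are independent, $s'\neq0$. So $X(t_1)$ lies in their span and $X'(t_1)$ is orthogonal to it, which gives $\langle X,X'\rangle(t_1)=0$. On the other hand, $\langle X,X'\rangle(0)=0$, and
\[
	\tfrac d{dt}\langle X,X'\rangle = |X'|^2-\langle\mathcal RX,X\rangle\geq0,
\]
where $\mathcal R$ is the curvature operator in the Jacobi equation. This derivative is positive at $t=0$. Indeed, $X'(0)\neq0$ if $n\geq3$. If $n=2$, the curvature is negative and $X(0) = \dot\gamma_3$ is not parallel to $\dot\gamma_1$. This contradicts $t_1\neq0$.
\end{proof}

\section{The Symbol Calculations of Proposition \ref{local prop}}\label{SYMBOLS}

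We may assume $\bB$ and $\bB'$ are tensor products. Determinants are taken in orthonormal frames.

\subsection{The half-wave kernel along a geodesic}

Fix $t_0$ and $z_0 = (y_0,\omega_0)$, and let $\gamma_0$ be the geodesic of $z_0$. Conjugate points are discrete, so we can choose $0<r<\inj M$ with $t_0\neq-r$ and $\gamma_0(t_0)$ not conjugate to $\gamma_0(-r)$. Let $\tilde\phi$ be the phase \eqref{basic phase}. For $x$ near $\gamma_0(t_0)$ and $\omega$ near $\omega_0$, define $\phi$ by the same formula, but with the distance replaced by the signed length of the geodesic from $q(\omega)$ to $x$ which is close to $\gamma_0$. For $t_0=0$ we have $\phi=\tilde\phi$, and $\omega$ may range over the whole sphere.

The component of $\phi_\xi(x,\omega)$ along $\omega$ is $\phi(x,\omega)$. By the first variation formula, the component in $\omega^\perp$ records the velocity of the geodesic at $q(\omega)$. It follows that $\phi$ is a plane-wave phase and that, locally,
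\begin{equation}\label{critical}
	\phi_\xi(x,\omega) = \tilde\phi_\xi(y,\omega)+t\omega \quad\Longleftrightarrow\quad (x,d_x\phi) = G^tz, \quad\text{where } z = (y,d_y\tilde\phi).
\end{equation}
So the phase below parametrizes the canonical relation of $e^{-itP}$. That operator is a Fourier integral operator whose symbol is the canonical half-density times a locally constant Maslov factor; see \cite[\S1]{DG} or \cite[\S29.1]{HIV}. Hence for $t$ near $t_0$ and $B$ essentially supported near $z_0$, modulo a smooth kernel,
\begin{equation}\label{parametrix}
	B'e^{-itP}B(x,y) = (2\pi)^{-n}\int e^{i(\phi(x,\xi)-\tilde\phi(y,\xi)-t|\xi|)}a(t,x,y,\xi)\,d\xi.
\end{equation}
Here $a\in S^0_{\mathrm{cl}}$ is supported where the phases are defined. On the set \eqref{critical}, its principal part is
\begin{equation}\label{amplitude}
	a^0 = \zeta\,b'(G^tz)\,b(z)\,|\det\phi_{x\xi}\det\tilde\phi_{y\xi}|^{1/2}
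\end{equation}
for a constant $\zeta$ with $|\zeta|=1$. For $t_0=0$ we have $\zeta=1$, and $B$ need only be supported near $y_0$.

Now fix $(y,\omega)$, and let $\gamma$ be the geodesic of the corresponding $z$. We define a symmetric form on $\omega^\perp$ by
\[
	Q(t) = tI+\tilde\phi_{\xi\xi}(y,\omega)-\phi_{\xi\xi}(\gamma(t),\omega).
\]

\begin{lemma}\label{Jacobi lemma}
The limit defining $\E_z$ exists uniformly in $z$, and it has uniformly finite order on bounded intervals. For $t$ near $t_0$,
\begin{equation}\label{van Vleck}
	\E_z(t) = \zeta\,|\det\phi_{x\xi}\det\tilde\phi_{y\xi}|^{1/2}\,(2\pi)^{-\frac{n-1}2}\int_{\omega^\perp}e^{-\frac i2Q(t)u\cdot u}\,du
\end{equation}
as distributions in $t$, where $x = \gamma(t)$.
\end{lemma}

\begin{proof}
Euler's identity and the equation $|d_x\phi|=|\xi|$ show that $\phi_{\xi x}$ maps $\dot\gamma$ to $\omega$ and $\dot\gamma^\perp$ to $\omega^\perp$. Let $C(t)$ be the second block, and let $\tilde C$ be the same block for $\tilde\phi$ at $y$. Differentiating $|d_x\phi|^2=|\xi|^2$ twice in $\xi$ gives $Q' = CC^T>0$. Integration by parts then shows that $\int g(t)e^{-\frac i2Q(t)u\cdot u}dt$ decays rapidly in $u$ for $g\in C_c^\infty$. So the right side of \eqref{van Vleck} is a distribution of finite order.

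Next, vary $y$ by $\delta y\perp\dot\gamma$ and $\omega$ by $p\in\omega^\perp$. This gives a Jacobi field $X$ with $X(0)=\delta y$ and $X'(0) = H\delta y+\tilde C^Tp$, where $H$ is the normal Hessian of $\tilde\phi$ in $y$. Differentiating \eqref{critical} gives $CX = \tilde C\delta y+Qp$. Hence
\[
	J_z = C^{-1}Q\tilde C^{-T}, \qquad Y_z = C^{-1}(\tilde C-Q\tilde C^{-T}H),
\]
and therefore
\[
	\epsilon Y_z+iJ_z = C^{-1}(iQ+\epsilon S_\epsilon)\,\tilde C^{-T}(I+i\epsilon H), \qquad S_\epsilon = \tilde C(I+i\epsilon H)^{-1}\tilde C^T.
\]
The matrix $S_\epsilon$ is symmetric and independent of $t$, and its real part is positive definite. So $\epsilon Y_z+iJ_z$ is invertible, and $\det(iQ+\epsilon S_\epsilon)^{-1/2}$ is a Gaussian integral in $u$. We test in $t$ and let $\epsilon\to0$ by dominated convergence. This shows that $\E_z$ exists and that \eqref{van Vleck} holds up to a constant unimodular factor. For $t_0=0$ the factor is $1$, as we see by setting $t=0$ before taking the limit.

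To find the factor in general, suppose $\det Q(t)\neq0$. This means that $t\neq0$ and that $\gamma(t)$ is not conjugate to $y$. Let $g$ and $B$ be supported close to $t$ and $z$. Stationary phase in \eqref{parametrix} gives
\begin{equation}\label{stationary}
	\hat g(P-\lambda)B(x',y') = \lambda^{\frac{n-1}2}e^{i\lambda L(x',y')}\alpha_\lambda(x',y') + O(\lambda^{-\infty}).
\end{equation}
Here $L$ is the signed length of the geodesic from $y'$ to $x'$ which is close to $\gamma$, and $\alpha_\lambda$ is bounded in $C_c^\infty$. At $(\gamma(t),y)$, the Hessian of the phase in $\omega$ is $-Q(t)$. So $\alpha_\lambda(\gamma(t),y)$ tends to $(2\pi)^{-(n-1)/2}g(t)b(z)$ times the right side of \eqref{van Vleck}.

That right side is thus independent of the choice of phases whenever $\det J_z(t)\neq0$. Such $t$ are dense, so the unimodular factors agree on overlapping intervals. Covering the interval from $0$ to $t_0$ shows that they all equal $1$.
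\end{proof}

The interior statement of Proposition \ref{local prop}(3) follows from \eqref{stationary}. Indeed, modulo $o(w)$, the integral \eqref{kernel form} is
\[
	(\tau_1\tau_2\tau_3)^{\frac{n-1}2}\iint e^{i\dd(\tau)L(x,y)}\alpha(x,y)\,dx\,dy
\]
with $\alpha$ bounded in $C_c^\infty$. Since $|d_xL|=1$, this is $O(W\dd^{-\infty}) = o(w)$.

\subsection{The edge case}

We prove \eqref{edge formula} in parts (1) and (3) together. In part (1), we first insert a partition of unity in $y$ into \eqref{kernel form}. Then in both parts the three kernels have the form \eqref{parametrix}, with the same phases and with amplitudes $a_j$. Set $\sigma_j = |\xi_j|-\tau_j$ and $\beta_j = \int h_j(t)e^{-it\sigma_j}a_j\,dt$. The quantity to be computed is
\begin{equation}\label{big integral}
	(2\pi)^{-3n}\int\Big(\iint e^{i(\Phi(x)-\tilde\Phi(y))}\beta_1\beta_2\overline{\beta_3}\,dx\,dy\Big)\,d\xi_1\,d\xi_2\,d\xi_3.
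\end{equation}
We use the notation of Lemma \ref{nonstationary}, with $\xi_3$ in the role of $\xi_0$, and $\tilde\Phi$ is formed from $\tilde\phi$. The $\beta_j$ and their $x$-derivatives decay rapidly in $\sigma_j$, and $\Lambda = \sigma_1+\sigma_2-\sigma_3$. By that lemma, the inner integral is $O((\jb V\jb E\jb\sigma)^{-N})$.

We change to variables $(\omega,u,V,\sigma_1,\sigma_3)$, with $\omega\in S^{n-1}$ and $u\in\omega^\perp$, by setting
\[
	\xi_3 = (\tau_3+\sigma_3)\omega, \qquad \xi_1 = (\tau_1+\sigma_1)\exp_\omega(\varepsilon u), \qquad \xi_2 = \xi_3-\xi_1+V, \qquad \varepsilon^2 = \frac{\tau_2}{\tau_1\tau_3}.
\]
Here $\exp$ is the exponential map of the sphere and $|u|<\pi/\varepsilon$. The Jacobian divided by $W$ is $O(\jb\sigma^{2n-2})$ and tends pointwise to $1$.

If $|\xi_1|\geq\tau_1/2$, then $|u|^2\lesssim E$. Otherwise, $|u|^2\lesssim\tau_1\lesssim|\sigma_1|$. So the integrand decays in all of the new noncompact variables, and dominated convergence applies. This holds whatever the ratio of $\tau_1$ to $\tau_2$.

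Fix the new variables, and let $\xi_j^\perp$ be the component of $\xi_j$ in $\omega^\perp$. Then
\[
	|\xi_1|^{-1/2}\xi_1^\perp = (\tau_2/\tau_3)^{1/2}u+o(1), \qquad |\xi_2|^{-1/2}\xi_2^\perp = -(\tau_1/\tau_3)^{1/2}u+o(1).
\]
Since $\tau_1+\tau_2=\tau_3$, Taylor's formula gives $E\to|u|^2/2$ and
\[
	\Phi(x)\to V\cdot\phi_\xi(x,\omega)+\tfrac12\phi_{\xi\xi}(x,\omega)u\cdot u, \qquad \sigma_2\to\sigma_3-\sigma_1+V\cdot\omega+\tfrac12|u|^2.
\]
The same holds for $\tilde\Phi$, and $a_j\to a_j^0(t,x,y,\omega)$.

In the limit, the integrals in $\sigma_1$ and $\sigma_3$ set the three times equal and produce a factor $(2\pi)^2e^{-it(V\cdot\omega+|u|^2/2)}$. The phase becomes
\[
	V\cdot\big(\phi_\xi(x,\omega)-\tilde\phi_\xi(y,\omega)-t\omega\big) - \tfrac12\big(tI+\tilde\phi_{\xi\xi}(y,\omega)-\phi_{\xi\xi}(x,\omega)\big)u\cdot u.
\]
By Fourier inversion in the variable $\phi_\xi(x,\omega)$, the integrals in $x$ and $V$ evaluate the integrand at $x=\gamma(t)$, with a factor $(2\pi)^n|\det\phi_{x\xi}|^{-1}$. Finally, $dz = |\det\tilde\phi_{y\xi}|\,dy\,d\omega$, and \eqref{amplitude} gives
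\[
	a_1^0a_2^0\overline{a_3^0} = \zeta\,b'(G^tz)\,b(z)\,|\det\phi_{x\xi}\det\tilde\phi_{y\xi}|^{3/2}.
\]
So \eqref{big integral}, divided by $W$, tends to
\[
	(2\pi)^{2-2n}\int_{S^*M}\int_{\omega^\perp}\int h(t,t,t)\,b'(G^tz)\,b(z)\,\zeta\,|\det\phi_{x\xi}\det\tilde\phi_{y\xi}|^{1/2}e^{-\frac i2Q(t)u\cdot u}\,dt\,du\,dz.
\]
By Lemma \ref{Jacobi lemma}, this is \eqref{edge formula}. Only a fixed power of decay in $\sigma$ was used, and hence only finitely many derivatives of the $h_j$.

\subsection{The interior case for short times}

It remains to prove part (2). Write $x=\exp_yv$. By the Gauss lemma, $v\cdot\xi-t|\xi|$ with $\xi\in T_y^*M$ is another phase function for $e^{-itP}$ at small times. The amplitude of $B_j'e^{-itP}B_j$ in this representation has principal part $b_j'b_j(y,\xi)$ at $t=0$, $v=0$. Integrating in the three times and in $v$ turns \eqref{kernel form} into
\[
	(2\pi)^{-3n}\int_M\int\mathcal A(y,V,\sigma;\xi_1,\xi_2,\xi_3)\,d\xi_1\,d\xi_2\,d\xi_3\,dy.
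\]
Here $\mathcal A$ is the Fourier transform in $(v,t_1,t_2,t_3)$ of the product of $h$, $\Theta$, and the amplitudes. It decays rapidly in $V = \xi_1+\xi_2-\xi_3$ and in $\sigma$.

We use $(\xi_1,\xi_2,V)$ as variables and write $(|\xi_1|,|\xi_2|,|\xi_1+\xi_2|) = \tau+\sigma'$. Then $d\xi_1\,d\xi_2$ is $(2\pi)^{2n}m(\tau+\sigma')\,d\sigma'$ times the rotation-invariant probability on triangles with these sides. For bounded $(V,\sigma')$, the directions $\omega_j$ of the $\xi_j$ approach $\CC$, and
\[
	m(\tau+\sigma')/m(\tau)\to1, \qquad \sigma = \sigma'-(0,0,V\cdot\omega_3)+o(1).
\]
Large $(V,\sigma')$ contribute uniformly little, because $m$ has mass $O(\jb{\sigma'}^Cm(\tau))$ on the unit cube at $\tau+\sigma'$. The limit is therefore $(2\pi)^{-n}\int_\CC\iint\mathcal A^0\,dV\,d\sigma\,d\kappa$, where $\mathcal A^0$ is formed from the principal parts. By Fourier inversion, this equals $(2\pi)^3h(0)\int_\CC b'b\,d\kappa$. Again only a fixed power of decay was used. This completes the proof of Proposition \ref{local prop}.

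\section{Proof of Proposition \ref{prop sharp}}

\begin{proof}[Proof of (1)]
For $0<t<\inj M$, we have $\E_z(t) = (it)^{-(n-1)/2}\det(J_z(t)/t)^{-1/2}$. Expanding the solution of $J''+\mathcal RJ=0$ at $t=0$ gives
\[
	\det(J_z/t)^{-1/2} = 1+\frac{\tr\mathcal R}{12}t^2+\frac{\tr\mathcal R'}{24}t^3+\Big(\frac{\tr\mathcal R''}{80}+\frac{\tr(\mathcal R^2)}{360}+\frac{(\tr\mathcal R)^2}{288}\Big)t^4+O(t^5).
\]
The term $\tr\mathcal R''$ is a derivative along the flow, so it integrates to zero over $S^*M$. The integrated coefficient of $t^4$ is therefore positive unless $\mathcal R\equiv0$.

So if $M$ is not flat, $\hat\nu\neq\hat\nu_0$ on $(0,\inj M)$. Choose $h_j$ supported there with $\int h(t,t,t)(\hat\nu-\hat\nu_0)\,dt\neq0$, and let $\rho(-\sigma) = \hat h_1(\sigma_1)\hat h_2(\sigma_2)\overline{\hat h_3(\sigma_3)}$. By \eqref{U edge} and the corresponding limit for $m$, the remainder divided by $W$ tends to $(2\pi)^2$ times this integral.
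\end{proof}

\begin{proof}[Proof of (2)]
By Rauch's comparison theorem, $|\det J_z(t)|\geq ce^{c|t|}$ for $|t|\geq1$, with $c>0$. So $\hat\nu$ is the sum of a compactly supported distribution and an exponentially decaying function. It follows that $\nu$ has a real-analytic density, and this is nonzero since $\hat\nu\neq0$.
\end{proof}

\begin{proof}[Proof of (3)]
We use Gaussian beams \cite{Ralston}. Fix $z$, with geodesic $\gamma$, and set $g(t) = \det(Y_z(t)+iJ_z(t))^{-1/2}$. There are solutions $u_\lambda(t) = e^{-itP}u_\lambda(0)$ with $\|(P-\lambda)^Nu_\lambda\|\lesssim\lambda^{N/2}$ for all $N\geq0$, such that for bounded $t$,
\[
	u_\lambda(t,x) = \lambda^{n/4}e^{i\lambda\varphi(t,x)}\big(a(t,x)+O(\lambda^{-1})\big)+O(\lambda^{-\infty}).
\]
The first term is supported near $\gamma(t)$, and $a(t,\gamma(t)) = g(t)$. The function $\operatorname{Im}\varphi(t,\cdot)\geq0$ vanishes only at $\gamma(t)$, where its Hessian has determinant $|g(t)|^4$. By Laplace's method,
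\[
	\lambda^{-n/4}\int_Mu_\lambda(t)^2\,\overline{u_{2\lambda}(t)}\,dx\to c\,g(t), \qquad c>0,
\]
locally uniformly in $t$. The left side is the Fourier transform of a complex measure $\alpha_\lambda$ carried by the points $\lambda_i+\lambda_j-\lambda_k$.

Let $\Pi_p = \mathbf 1_{[p,p+1)}(P)$, and let $\psi$ be a test function supported in $[s,s+1]$. Only triples of windows with $p_3 = p_1+p_2-s+O(1)$ contribute to $\alpha_\lambda(\psi)$. By Fourier inversion and Proposition \ref{clusters},
\[
	|\alpha_\lambda(\psi)| \lesssim \|\hat\psi\|_{L^1}\jb s^C\lambda^{-n/4}\sum\jb{p_1}^{\frac{n-1}4}\|\Pi_{p_1}u_\lambda\|\,\|\Pi_{p_2}u_\lambda\|\,\|\Pi_{p_3}u_{2\lambda}\| \lesssim \|\hat\psi\|_{L^1}\jb s^C.
\]
In the last step we used Cauchy--Schwarz in $p_2$, and the concentration of $u_\lambda$ on $O(\lambda^{1/2})$ windows about $\lambda$. Hence $\alpha_\lambda$ converges in $\mathcal S'$ to a distribution $\alpha$ with $\hat\alpha = cg$.

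Suppose the improved bound held for some $R$. The same estimate would then give $\alpha_\lambda(\psi) = o(1)$ for $s<-R-4$, so $\alpha$ would vanish on a half-line. However, $Y_zJ_z^T$ is symmetric, so
\[
	|g|^{-4} = \det(Y_zY_z^T+J_zJ_z^T)\geq(\det J_z)^2,
\]
and $g$ decays exponentially. Thus $\alpha$ is real-analytic and nonzero, a contradiction.
\end{proof}

\end{document}
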